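\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ampatzoglou and L\'eger on the space inhomogeneous kinetic wave equation. Small data generate unique global dispersive solutions, which scatter, propagate $L^1_{xv}$ moments, conserve mass, momentum and energy, and preserve positivity forward in time.

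All our bounds on the collision operator come from one inequality, which we prove by rotating a resonant rectangle about a vertex and applying Cauchy--Schwarz twice. A single contraction on the whole time axis gives the solutions and the wave operators. Uniqueness, moments and positivity follow from Gr\"onwall's lemma.

The proof also lowers the required velocity weight from $M>8$ to $M>4$, and improves the scattering rate from $|t|^{-1/2}$ to $|t|^{-2}$.
\end{abstract}

\title[A short proof for the Inhomogeneous Kinetic Wave Equation]{A short proof of global existence and scattering for the Inhomogeneous Kinetic Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}
The subject of this paper is the Cauchy problem
\begin{equation}\label{KWE}
\begin{cases}
\partial_t f+v\cdot\nabla_x f=\cC[f],\\
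f(t=0)=f_0,
\end{cases}
\end{equation}
for a real-valued function $f(t,x,v)$ with $x,v\in\R^3$. Writing $f_i=f(t,x,v_i)$, the nonlinearity is
\begin{equation}\label{collision}
\begin{gathered}
\cC[f]=\int_{\R^9}\delta(\Sigma)\,\delta(\Omega)\,\big(f_1f_2f_3+ff_2f_3-ff_1f_3-ff_1f_2\big)\,dv_1\,dv_2\,dv_3,\\
\Sigma=v+v_1-v_2-v_3,\qquad \Omega=|v|^2+|v_1|^2-|v_2|^2-|v_3|^2 .
\end{gathered}
\end{equation}
This is the kinetic equation that wave turbulence theory associates with the cubic Schr\"odinger equation; see the book of S. Nazarenko \cite{Na}.

Its space homogeneous version was derived up to the kinetic time by Y. Deng and Z. Hani \cite{DH}. For that version, P. Germain, A. Ionescu and M.-B. Tran \cite{GIT} proved local well-posedness in almost critical weighted $L^2$ and $L^\infty$ spaces, and I. Ampatzoglou and T. L\'eger \cite{ALr} treated all the exponents in between. For isotropic data, global weak solutions are due to M. Escobedo and J. Vel\'azquez \cite{EV}, and global strong solutions near Rayleigh--Jeans equilibria to M. Escobedo and A. Menegaki \cite{EM}.

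For \eqref{KWE}, global mild solutions near vacuum were constructed by I. Ampatzoglou \cite{Am}, and by I. Ampatzoglou, J. K. Miller, N. Pavlovi\'c and M. Taskovi\'c \cite{AMPT}. Both works assume pointwise decay in $x$. Ampatzoglou and L\'eger \cite{AL} replaced this assumption by a translation invariant one, namely that the free evolution of the data disperses. They obtained global solutions together with a scattering theory. Our purpose is to give a simpler proof of their theorem.

\subsection{Results obtained}
Let $\cS(t)h(x,v)=h(x-tv,v)$ denote free transport. The following statement summarizes our results and contains \cite[Theorem 1.1]{AL}.

\begin{theorem}\label{main}
Let $M>4$ and $1\le\alpha<M-\frac32$. Assume that
\begin{align*}
\eps:={}&\|\jb{v}^Mf_0\|_{L^\infty_{xv}}+\|f_0\|_{L^1_{xv}}\\
&+\sup_{t\in\R}\,\jb{t}^{3/2}\big(\|\jb{v}^\alpha\cS(t)f_0\|_{L^\infty_xL^2_v}+\|\jb{v}\cS(t)f_0\|_{L^2_xL^1_v}\big)
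\end{align*}
is small enough in terms of $M$ and $\alpha$. Then:
\begin{enumerate}
\item Problem \eqref{KWE} has a unique global solution $f$. It obeys the same four bounds as $\cS(t)f_0$, with $2\eps$ in place of $\eps$.
\item There are states $f_{\pm\infty}$ such that $f(t)-\cS(t)f_{\pm\infty}=O(|t|^{-2})$ in $L^1_{xv}\cap\jb{v}^{-M}L^\infty_{xv}$ as $t\to\pm\infty$.
\item Each moment $\|\jb{v}^Nf(t)\|_{L^1_{xv}}$ that is finite at $t=0$ is bounded on $\R$. Mass, momentum and energy are conserved whenever their integrals converge absolutely at $t=0$.
\item If $f_0\ge0$, then $f(t)\ge0$ for $t\ge0$.
\end{enumerate}
\end{theorem}

The detailed statements are Theorem \ref{thm:global}, Corollary \ref{cor:moments}, and Theorems \ref{thm:scattering} and \ref{thm:positive}. They include the $L^1_{xv}$ stability estimate of \cite{AL}, and the continuity, injectivity and surjectivity of the wave operators. The norm of the data is the one in \cite{AL}. That paper assumes $M>8$ and $\frac52<\alpha<M-\frac32$, requires the moments to be small, and obtains the rate $|t|^{-1/2}$.

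Two details of the formulation in \cite[Section 3]{AL} need adjusting. Neither appears in \cite[Theorem 1.1]{AL}. First, the solution is stated there to be continuous in time with values in $\jb{v}^{-M}L^\infty_{xv}$. We show that this holds exactly when it holds for $\cS(t)f_0$, whereas the profile $\cS(-t)f(t)$ is always continuous (Remark \ref{rem:continuity}). Second, an $N$-th moment initially below $\eps$ is stated to remain below $2\eps$, under a smallness threshold independent of $N$. We prove boundedness under such a threshold, and the factor $2$ under a threshold depending on $N$. Remark \ref{rem:N} shows that this dependence is necessary.

\subsection{Ideas of the proof}
In hard-sphere variables the kernel of $\cC$ grows like $|v-v_1|$. The proof in \cite{AL} offsets this growth with an angular cutoff, an averaging lemma and a nonlinear change of variables, which lead to nine trilinear estimates for four operators. These feed a local theory and a bootstrap. Positivity is then obtained by solving the gain only equation and running the Kaniel--Shinbrot iteration \cite{KS}.

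We need none of these steps. Instead we control the collision operator by the scalar quantity
\begin{equation}\label{nu}
\nu[f]:=\|\jb{v}f\|_{L^2_v}^2 .
\end{equation}
Lemma \ref{key} says that the resonant integral of any two of $f_1,f_2,f_3$ is at most $\pi^2\nu[f]$, uniformly in $v$. Up to the constant, this inequality is known. It is contained in the weighted $L^2$ bounds of \cite{GIT}, proved with Radon transform techniques, and in those of \cite{ALr}, proved with Bobylev variables and angular averaging. We prove it directly, for all three pairs at once. It is classical that resonant quadruples are rectangles. When a rectangle is rotated about $v$, each of its other vertices sweeps out a sphere centered at $v$ uniformly, so Cauchy--Schwarz reduces the estimate to a product of two radial integrals.

This inequality suits the inhomogeneous problem because $\nu$ is quadratic in a norm that decays. Thus $\nu[f(t)]$ is $O(\eps^2\jb{t}^{-3})$ in $L^\infty_x$ and $O(\eps^2)$ in $L^1_x$, and \eqref{KWE} can be estimated like a linear transport equation with a small potential that is integrable in time.

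From \cite{AL} we keep the functional setting, the use of energy conservation to move velocity weights, and the application of dispersive estimates for $|t-s|\ge1$ in Duhamel's formula. Those estimates are due to F. Castella and B. Perthame \cite{CP}, and the use of dispersion for small kinetic data goes back to C. Bardos and P. Degond \cite{BD}. For positivity we use the standard device of adding $\lambda f$ to both sides of the equation and estimating the negative part.

\subsection{The kinetic model}
Write $d\mu_v=\delta(\Sigma)\delta(\Omega)\,dv_1\,dv_2\,dv_3$ and $v_4:=v$. We majorize $\cC$ by the positive cubic operator
\[
\cQ[f]:=\sum_{1\le i<j<k\le4}\int|f_if_jf_k|\,d\mu_v .
\]
For every $\theta>0$ we have, wherever the right-hand sides are finite,
\begin{equation}\label{majorant}
|\cC[f]|\le\cQ[f],\qquad
|\cC[f]-\cC[g]|\le3\theta\,\cQ\big[\,|f|+|g|+\theta^{-1}|f-g|\,\big].
\end{equation}
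The second inequality follows from the identity
\begin{equation}\label{telescope}
f_if_jf_k-g_ig_jg_k=(f-g)_if_jf_k+g_i(f-g)_jf_k+g_ig_j(f-g)_k .
\end{equation}

\subsection{Parametrization of the resonant manifolds}
Put $a=v_2-v$ and $b=v_3-v$. On $\{\Sigma=0\}$ we have $v_1=v+a+b$ and $\Omega=2a\cdot b$. Hence $v,v_2,v_1,v_3$ are the consecutive vertices of a rectangle. In polar coordinates $a=r_2\omega_2$, $b=r_3\omega_3$,
\[
d\mu_v=\delta(2a\cdot b)\,da\,db=\tfrac12\,r_2r_3\,dr_2\,dr_3\;\delta(\omega_2\cdot\omega_3)\,d\omega_2\,d\omega_3 .
\]
The angular factor is a rotation invariant measure of mass $4\pi\cdot2\pi$ on orthonormal pairs. Each such pair equals $(Oe_1,Oe_2)$ for a unique $O\in SO(3)$. Denoting by $dO$ the Haar probability measure, we obtain
\begin{equation}\label{param}
\begin{gathered}
d\mu_v=4\pi^2\,r_2r_3\,dr_2\,dr_3\,dO,\\
v_2=v+r_2Oe_1,\qquad v_3=v+r_3Oe_2,\qquad v_1=v+O(r_2e_1+r_3e_2).
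\end{gathered}
\end{equation}
In particular $\mu_v\{v_j\in A\}=0$ for $j\le3$ and every Lebesgue null set $A$. So our operators make sense on functions defined almost everywhere.

In terms of the center $c=v+\frac{a+b}2$, the vertices are $c\pm\frac a2\pm\frac b2$, and $d\mu_v\,dv=\delta(2a\cdot b)\,da\,db\,dc$. Changing the sign of $a$, of $b$, or of both shows that $d\mu_v\,dv$ is invariant under the following permutations of the indices:
\begin{equation}\label{symmetry}
(4\,2)(1\,3),\qquad(4\,3)(1\,2),\qquad(4\,1)(2\,3).
\end{equation}
Thus any vertex can be moved to the position $v_4=v$.

\subsection{Organization of the paper}
Section \ref{sec:collision} contains the bounds on the collision operator. Global solutions are constructed in Section \ref{sec:global}, which also covers moments and conservation laws. Section \ref{sec:scattering} deals with scattering and the wave operators, and Section \ref{sec:positive} with positivity.

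\subsection{Notations}
We set $\jb{v}=(1+|v|^2)^{1/2}$. The constant $C$ and the constants implicit in $\lesssim$ depend only on $M$ and $\alpha$. In $L^p_xL^r_v$ the norm in $v$ is taken first. All functions are Borel measurable. Time integrals are taken pointwise in $(x,v)$ and estimated by Minkowski's inequality.

\section{Weighted bounds for the collision operator}\label{sec:collision}
Throughout this section $t$ and $x$ are fixed, and functions depend on the velocity alone.

\subsection{Averaging over rotations}

\begin{lemma}\label{key}
For all $F\ge0$, all $v\in\R^3$ and all distinct $j,k\in\{1,2,3\}$,
\[
\int F_jF_k\,d\mu_v\le\pi^2\,\nu[F].
\]
\end{lemma}

\begin{proof}
Consider the quadratic means of $F$ on spheres centered at $v$,
\[
G(r)=\Big(\frac1{4\pi}\int_{\Sph^2}F(v+r\omega)^2\,d\omega\Big)^{1/2},
\]
and let $r_1=(r_2^2+r_3^2)^{1/2}$. As $O$ varies in \eqref{param}, the point $v_j$ is uniformly distributed on the sphere of center $v$ and radius $r_j$. By Cauchy--Schwarz,
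\[
\int_{SO(3)}F_jF_k\,dO\le G(r_j)\,G(r_k).
\]
The map $(r_2,r_3)\mapsto(r_j,r_k)$ is injective, and $r_1^2=r_2^2+r_3^2$ gives $r_2r_3\,dr_2\,dr_3=r_jr_k\,dr_j\,dr_k$. Therefore
\[
\int F_jF_k\,d\mu_v\le4\pi^2\Big(\int_0^\infty G(r)\,r\,dr\Big)^2 .
\]
Since $\jb{r-|v|}\le\jb{v+r\omega}$, a second use of Cauchy--Schwarz gives
\[
\Big(\int_0^\infty G(r)\,r\,dr\Big)^2
\le\int_\R\frac{dr}{\jb{r-|v|}^2}\int_0^\infty\jb{r-|v|}^2G(r)^2r^2\,dr
\le\pi\cdot\frac{\nu[F]}{4\pi}.\qedhere
\]
\end{proof}

\subsection{The cubic estimates}

\begin{proposition}\label{prop:cubic}
Let $w(v)=\min(\jb{v},R)^l$, where $l\ge0$ and $1\le R\le\infty$. For $p\in\{1,\infty\}$,
\begin{equation}\label{tame}
\|w\,\cQ[f]\|_{L^p_v}\lesssim2^{l/2}\,\nu[f]\,\|wf\|_{L^p_v}.
\end{equation}
If $f,g\in L^1_v$ and $\nu[f],\nu[g]$ are finite, then
\begin{equation}\label{L1diff}
\|\cC[f]-\cC[g]\|_{L^1_v}\lesssim\big(\nu[f]+\nu[g]\big)\|f-g\|_{L^1_v}.
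\end{equation}
\end{proposition}

\begin{proof}
Let $h,F\ge0$ and let $i,j,k\in\{1,2,3,4\}$ be distinct. Then
\begin{equation}\label{schur}
\Big\|\int h_iF_jF_k\,d\mu_v\Big\|_{L^p_v}\le\pi^2\,\nu[F]\,\|h\|_{L^p_v}
\end{equation}
if $p=1$, and also if $p=\infty$ and $j,k\le3$. In the first case we use \eqref{symmetry} to reduce to $i=4$, and in the second we bound $h_i$ by $\|h\|_{L^\infty_v}$. In both cases Lemma \ref{key} then applies.

The condition $\Omega=0$ gives $\jb{v}\le\sqrt2\max(\jb{v_2},\jb{v_3})$, so that
\[
w\,|f_1f_2f_3|\le2^{l/2}\big(|wf|_2\,|f_1f_3|+|wf|_3\,|f_1f_2|\big).
\]
The other three monomials of $w\,\cQ[f]$ already have the form $|wf|_4\,|f_jf_k|$ with $j,k\le3$. So \eqref{tame} follows from \eqref{schur} with $h=|wf|$ and $F=|f|$.

For \eqref{L1diff}, combine \eqref{telescope} with \eqref{schur} for $h=|f-g|$ and $F=\max(|f|,|g|)$.
\end{proof}

\section{Global dispersive solutions}\label{sec:global}

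\subsection{Free transport}
The group $\cS(t)$ preserves order and all $L^p_{xv}$ norms, and it commutes with velocity weights. We include the proof of its dispersive estimate \cite{CP}.

\begin{lemma}\label{lem:dispersive}
For $1\le r\le p\le\infty$ and $t\ne0$,
\[
\|\cS(t)h\|_{L^p_xL^r_v}\le|t|^{-3(\frac1r-\frac1p)}\|h\|_{L^r_xL^p_v}.
\]
\end{lemma}

\begin{proof}
Substituting $y=x-tv$ and using Minkowski's inequality, we find
\[
|t|^{3/r}\|\cS(t)h\|_{L^p_xL^r_v}
=\big\|h\big(y,\tfrac{x-y}t\big)\big\|_{L^p_xL^r_y}
\le\big\|h\big(y,\tfrac{x-y}t\big)\big\|_{L^r_yL^p_x}
=|t|^{3/p}\|h\|_{L^r_xL^p_v}.\qedhere
\]
\end{proof}

\subsection{Functional spaces and definition of a solution}
From now on $M>4$ and $1\le\alpha<M-\frac32$. For functions $h(x,v)$ we set
\begin{gather*}
\|h\|_M=\|\jb{v}^Mh\|_{L^\infty_{xv}},\qquad\|h\|_E=\|h\|_M+\|h\|_{L^1_{xv}},\\
\|h\|_D=\|\jb{v}^\alpha h\|_{L^\infty_xL^2_v}+\|\jb{v}h\|_{L^2_xL^1_v}.
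\end{gather*}
Solutions and data are measured respectively by
\[
\|f\|_Z=\sup_{t\in\R}\big(\|f(t)\|_E+\jb{t}^{3/2}\|f(t)\|_D\big),\qquad\|h\|_X=\|\cS(\cdot)h\|_Z .
\]
These norms are monotone in the absolute value of the function, and they define Banach spaces. In $Z$ we identify functions that agree almost everywhere at each time. The space $X$ is the space $X_{M,\alpha}$ of \cite{AL}, and $\|f_0\|_X$ is the quantity in Theorem \ref{main}. We write $B(\eps)=\{h:\|h\|_X\le\eps\}$.

Since $\|\nu[h]\|_{L^\infty_x}\lesssim\|h\|_M^2$, estimate \eqref{tame} gives
\begin{equation}\label{cubicM}
\|\cQ[h]\|_M\lesssim\|h\|_M^3 .
\end{equation}
Hence the integral in the next definition converges.

\begin{definition}\label{def:solution}
A function $f(t,x,v)$ solves \eqref{KWE} on an interval $I\ni0$ if $\|f(t)\|_M$ is locally bounded on $I$ and, for every $t\in I$,
\begin{equation}\label{duhamel}
f(t)=\cS(t)f_0+\int_0^t\cS(t-s)\,\cC[f(s)]\,ds\qquad\text{a.e. in }\R^6 .
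\end{equation}
\end{definition}

This class contains the solutions considered in \cite{AL}. By the group property of $\cS$, Duhamel's formula then holds starting from any time in $I$.

\subsection{Main result}

\begin{theorem}\label{thm:global}
There is $\bar\eps=\bar\eps(M,\alpha)>0$ with the following property. For $0<\eps\le\bar\eps$ and $f_0\in B(\eps)$, problem \eqref{KWE} has a solution $f$ on $\R$ with
\begin{equation}\label{globalbound}
\|f\|_Z\le2\eps .
\end{equation}
Every solution with data $f_0$, on any interval, is a restriction of $f$. If $g$ is the solution with data $g_0\in B(\eps)$, then
\begin{equation}\label{stability}
\|f(t)-g(t)\|_{L^1_{xv}}\le2\,\|f(t')-g(t')\|_{L^1_{xv}}\qquad\text{for all }t,t'\in\R .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:moments}
For every $N\ge0$, the solution in Theorem \ref{thm:global} satisfies
\begin{equation}\label{moments}
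\sup_{t\in\R}\|\jb{v}^Nf(t)\|_{L^1_{xv}}\le\exp\big(C2^{N/2}\eps^2\big)\,\|\jb{v}^Nf_0\|_{L^1_{xv}} .
\end{equation}
In particular the moment at most doubles if $C2^{N/2}\eps^2\le\log2$. If $\phi\in\{1,v,|v|^2\}$ and $\phi f_0\in L^1_{xv}$, then
\begin{equation}\label{conservation}
\int_{\R^6}\phi f(t)\,dx\,dv=\int_{\R^6}\phi f_0\,dx\,dv\qquad\text{for all }t\in\R .
\end{equation}
\end{corollary}

\subsection{The nonlinear estimate}
Whatever its starting time, a Duhamel integral of $\cC[f]$ is dominated by
\[
\cI[f](t):=\int_\R\cS(t-s)\,\cQ[f(s)]\,ds .
\]

\begin{proposition}\label{prop:nonlinear}
For every $f\in Z$,
\begin{equation}\label{nonlinear}
\|\cQ[f(s)]\|_E\lesssim\jb{s}^{-3}\|f\|_Z^3,\qquad\|\cI[f]\|_Z\lesssim\|f\|_Z^3 .
\end{equation}
\end{proposition}

\begin{proof}
By homogeneity we may take $\|f\|_Z=1$. Fix $s$, and write $q=\cQ[f(s)]$ and $\nu=\nu[f(s)]$. The latter is a function of $x$. As $\alpha\ge1$ and $M\ge2$,
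\[
\|\nu\|_{L^\infty_x}\le\jb{s}^{-3},\qquad\|\nu\|_{L^1_x}\le\|f(s)\|_M\|f(s)\|_{L^1_{xv}}\le1,
\]
and therefore $\|\nu\|_{L^2_x}\le\jb{s}^{-3/2}$. By \eqref{tame},
\begin{equation}\label{pointwise}
q(x,v)\lesssim\nu(x)\jb{v}^{-M},\qquad\|q\|_{L^1_v}\lesssim\nu\,\|f(s)\|_{L^1_v}.
\end{equation}
This proves the first estimate in \eqref{nonlinear}, and with it $\|\cI[f](t)\|_E\lesssim1$.

Multiplying the two bounds in \eqref{pointwise} gives $\|\jb{v}q\|_{L^2_v}\lesssim\nu\,\|f(s)\|_{L^1_v}^{1/2}$. For $|\tau|\ge1$, Lemma \ref{lem:dispersive} and Cauchy--Schwarz in $x$ then yield
\begin{align*}
|\tau|^{3/2}\|\cS(\tau)q\|_D&\le\|\jb{v}^\alpha q\|_{L^2_xL^\infty_v}+\|\jb{v}q\|_{L^1_xL^2_v}\\
&\lesssim\|\nu\|_{L^2_x}\big(1+\|f(s)\|_{L^1_{xv}}^{1/2}\big)\lesssim\jb{s}^{-3/2}.
\end{align*}
For $|\tau|\le1$ we use $\cS(\tau)q\lesssim\nu(x-\tau v)\jb{v}^{-M}$ and Minkowski's inequality:
\[
\|\cS(\tau)q\|_D\lesssim\|\nu\|_{L^\infty_x}\|\jb{v}^{\alpha-M}\|_{L^2_v}+\|\nu\|_{L^2_x}\|\jb{v}^{1-M}\|_{L^1_v}\lesssim\jb{s}^{-3/2}.
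\]
The two norms in $v$ are finite because $\alpha<M-\frac32$ and $M>4$. Since $\max(|s|,|t-s|)\ge|t|/2$, we conclude that
\[
\|\cI[f](t)\|_D\lesssim\int_\R\jb{t-s}^{-3/2}\jb{s}^{-3/2}\,ds\lesssim\jb{t}^{-3/2}.\qedhere
\]
\end{proof}

\subsection{Global existence}
The next lemma solves the initial value problem and the two final state problems together.

\begin{lemma}\label{lem:fixed}
Let $\eps>0$ be small enough, $h\in B(\eps)$ and $t_0\in\{0,+\infty,-\infty\}$. Then the map
\[
\Phi f(t)=\cS(t)h+\int_{t_0}^t\cS(t-s)\,\cC[f(s)]\,ds
\]
has a fixed point with $\|f\|_Z\le2\eps$.
\end{lemma}

\begin{proof}
Let $f\ne g$ lie in the closed ball of radius $2\eps$ in $Z$, and put $\theta=\|f-g\|_Z/\eps$. By \eqref{majorant} and \eqref{nonlinear},
\[
\|\Phi f\|_Z\le\eps+C(2\eps)^3,\qquad
\|\Phi f-\Phi g\|_Z\le3\theta\,C(5\eps)^3=375\,C\eps^2\|f-g\|_Z .
\]
For small $\eps$, the map $\Phi$ is thus a contraction of this ball.
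\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Lemma \ref{lem:fixed} with $t_0=0$ and $h=f_0$ gives a global solution satisfying \eqref{globalbound}.

For uniqueness, let $f,g$ be any two solutions on a compact interval, with $\|f(s)\|_M,\|g(s)\|_M\le K$ on it. We apply \eqref{majorant} with $\theta=\|f(s)-g(s)\|_M/K$, followed by \eqref{cubicM}, to get
\[
\|\cC[f(s)]-\cC[g(s)]\|_M\lesssim K^2\|f(s)-g(s)\|_M .
\]
Gr\"onwall's lemma gives
\begin{equation}\label{uniqueness}
\|f(t)-g(t)\|_M\le e^{CK^2|t|}\,\|f(0)-g(0)\|_M ,
\end{equation}
and uniqueness follows.

Finally, a solution satisfying \eqref{globalbound} has
\begin{equation}\label{integrable}
\int_\R\|\nu[f(s)]\|_{L^\infty_x}\,ds\le4\eps^2\int_\R\jb{s}^{-3}\,ds=8\eps^2 .
\end{equation}
Duhamel's formula from time $t'$, estimate \eqref{L1diff} and Gr\"onwall's lemma now give \eqref{stability} with the constant $e^{C\eps^2}$. This is at most $2$ if $\bar\eps$ is small.
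\end{proof}

\begin{remark}[Continuity in time]\label{rem:continuity}
By \eqref{duhamel} and \eqref{nonlinear}, the profile $\cS(-t)f(t)$ is Lipschitz in $t$ for the norm $\|\cdot\|_E$. In particular $f\in C(\R,L^1_{xv})$. Moreover,
\[
f\in C(\R,\jb{v}^{-M}L^\infty_{xv})\iff\lim_{\tau\to0}\|\cS(\tau)f_0-f_0\|_M=0 .
\]
Indeed $\|f(\tau)-\cS(\tau)f_0\|_M=O(|\tau|)$, so the condition on the right is equivalent to continuity at $t=0$. Continuity at every other time then follows from \eqref{uniqueness} with $g=f(\cdot+\tau)$. The condition fails for nonzero multiples of $\mathbf 1_{\{|x|<1,\,|v|<1\}}$, which belong to $X$ by Lemma \ref{lem:dispersive}.
\end{remark}

\subsection{Propagation of moments and conservation laws}

\begin{proof}[Proof of Corollary \ref{cor:moments}]
Let $w=\min(\jb{v},R)^N$ with $R<\infty$, so that $\|wf(t)\|_{L^1_{xv}}$ is bounded in $t$. By \eqref{duhamel} and \eqref{tame},
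\[
\|wf(t)\|_{L^1_{xv}}\le\|wf_0\|_{L^1_{xv}}+C2^{N/2}\Big|\int_0^t\|\nu[f(s)]\|_{L^\infty_x}\|wf(s)\|_{L^1_{xv}}\,ds\Big| .
\]
We apply Gr\"onwall's lemma with \eqref{integrable} and let $R\to\infty$. This gives \eqref{moments}.

Now let $N$ be the degree of $\phi$. By \eqref{tame}, \eqref{moments} and \eqref{integrable}, the function $\jb{v}^N\cQ[f]$ is integrable in $(t,x,v)$. For almost every $(t,x)$ we may therefore apply \eqref{symmetry} to each monomial of $\phi\,\cC[f]$ separately, which gives
\[
\int\phi\,\cC[f]\,dv=\iint f_1f_2f_3\,(\phi+\phi_1-\phi_2-\phi_3)\,d\mu_v\,dv=0 .
\]
Integrating \eqref{duhamel} against $\phi$ proves \eqref{conservation}.
\end{proof}

\section{Scattering}\label{sec:scattering}
The asymptotic behavior of the solutions requires no further estimate.

\begin{theorem}\label{thm:scattering}
Let $0<\eps\le\bar\eps$, and fix a sign $\pm$.
\begin{enumerate}
\item For each $f_0\in B(\eps)$ there is a unique state $f_{\pm\infty}=:U_\pm f_0$ in $L^1_{xv}\cap\jb{v}^{-M}L^\infty_{xv}$ such that the solution $f$ satisfies
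\[
\|f(t)-\cS(t)f_{\pm\infty}\|_E\lesssim\eps^3\jb{t}^{-2}\qquad\text{for }\pm t\ge0 .
\]
\item The map $U_\pm$ is injective and Lipschitz on $B(\eps)$:
\[
\tfrac12\|f_0-g_0\|_{L^1_{xv}}\le\|U_\pm f_0-U_\pm g_0\|_{L^1_{xv}}\le2\|f_0-g_0\|_{L^1_{xv}} .
\]
\item If $\eps\le\bar\eps/2$, each $h\in B(\eps)$ equals $U_\pm f_0$ for exactly one $f_0\in B(2\eps)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Define
\begin{equation}\label{state}
f_{\pm\infty}=f_0+\int_0^{\pm\infty}\cS(-s)\,\cC[f(s)]\,ds .
\end{equation}
Then $\cS(t)f_{\pm\infty}-f(t)=\int_t^{\pm\infty}\cS(t-s)\,\cC[f(s)]\,ds$, and the first estimate in \eqref{nonlinear} gives the bound in (1). The state is unique because it is the limit of $\cS(-t)f(t)$.

For (2), set one of $t,t'$ equal to $0$ in \eqref{stability} and send the other to $\pm\infty$.

For (3), let $f$ be the fixed point in Lemma \ref{lem:fixed} with $t_0=\pm\infty$, and put
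\[
f_0:=f(0)=h-\int_0^{\pm\infty}\cS(-s)\,\cC[f(s)]\,ds .
\]
Then $f$ satisfies \eqref{duhamel}. Also $|\cS(t)f_0|\le|\cS(t)h|+\cI[f](t)$, so $\|f_0\|_X\le\eps+C(2\eps)^3\le2\eps$. Hence $f$ is the solution of Theorem \ref{thm:global} with data $f_0$, and \eqref{state} gives $U_\pm f_0=h$. Part (2) shows that $f_0$ is unique.
\end{proof}

\section{Positivity of the solution}\label{sec:positive}
The following result needs neither smallness nor dispersion. It completes the proof of Theorem \ref{main}.

\begin{theorem}\label{thm:positive}
If $f$ solves \eqref{KWE} on $[0,T]$ and $f_0\ge0$, then $f(t)\ge0$ for every $t\in[0,T]$.
\end{theorem}

\begin{proof}
Choose a constant $\lambda\ge3\pi^2\sup_{[0,T]}\|\nu[f(t)]\|_{L^\infty_x}$. By Lemma \ref{key},
\[
\int\big(|f_1f_2|+|f_1f_3|+|f_2f_3|\big)\,d\mu_v\le\lambda .
\]
Hence $\cC[f]+\lambda f=\int f_1f_2f_3\,d\mu_v+\kappa f$ for a function $\kappa(t,x,v)$ with $0\le\kappa\le2\lambda$. The product rule along characteristics turns \eqref{duhamel} into
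\begin{equation}\label{shifted}
e^{\lambda t}f(t)=\cS(t)f_0+\int_0^te^{\lambda s}\,\cS(t-s)\Big[\int f_1f_2f_3\,d\mu_v+\kappa f\Big](s)\,ds .
\end{equation}
Let $m(t)=\|\min(f(t),0)\|_{L^\infty_{xv}}$. A negative product has a negative factor, so
\[
f_1f_2f_3\ge-m\,\big(|f_1f_2|+|f_1f_3|+|f_2f_3|\big).
\]
The bracket in \eqref{shifted} is therefore at least $-3\lambda m(s)$. Since $f_0\ge0$,
\[
e^{\lambda t}m(t)\le3\lambda\int_0^te^{\lambda s}m(s)\,ds ,
\]
and Gr\"onwall's lemma gives $m=0$.
\end{proof}

\begin{remark}[The constant in \eqref{moments} must depend on $N$]\label{rem:N}
Fix $0<\eps\le\bar\eps$, and take
\[
f_0=\eta\,\mathbf 1_{\{|x|<\rho,\ |v|<1\}},\qquad\rho=2^{-N/6}.
\]
For a small $\eta>0$ independent of $N$, we have $f_0\in B(\eps)$ and $\|\jb{v}^Nf_0\|_{L^1_{xv}}<\eps$. Formula \eqref{shifted} holds with $\lambda=12\pi^2\eps^2$, and all its terms are non-negative. Its first term shows that $f(s,x,v)\ge e^{-\lambda}\eta$ for $0\le s\le\rho/8$, $|x|<\rho/2$ and $|v|<1$. Inserting this bound in the cubic term gives
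\[
f(\rho/8,x,v)\ge c\,\rho\;\mu_v\{|v_1|,|v_2|,|v_3|<1\}\qquad\text{for }|x|<\rho/4,\ |v|<2,
\]
with $c>0$ independent of $N$. When $\frac43<|v|<\sqrt2$, the set on the right is open and contains the squares with diagonal $[0,v]$, so it has positive measure by \eqref{param}. For these $v$ we have $\jb{v}>\frac53$. Hence, with $c'>0$ independent of $N$,
\[
\|\jb{v}^Nf(\rho/8)\|_{L^1_{xv}}\ge c'\rho^4\big(\tfrac53\big)^N=c'\big(\tfrac{125}{108}\big)^{N/3},
\]
which tends to infinity with $N$.
\end{remark}

\end{document}
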